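\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Diagonal systems and condition $(\Psi)$]
{Nonsolvability of diagonal systems satisfying condition $(\Psi)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge3$ we construct a $2\times2$ pseudodifferential system of principal type which is not locally solvable, although its principal symbol is diagonal and both entries satisfy condition $(\Psi)$. This answers a question of Dencker. The construction rests on cancelling the poles of meromorphic approximate solutions of a transmission problem.
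\end{abstract}

\maketitle

\section*{Introduction}

This article concerns systems of classical pseudodifferential operators on $\mathbb R^n$ of the form
\begin{equation*}
P=\diag(P_1,\dots,P_\ell)+R,
\end{equation*}
where the $P_j$ are scalar of order one and $R$ is a matrix of order zero. Each principal symbol $p_j$ is assumed to be of principal type, meaning that $\partial_\xi p_j\ne0$ where $p_j=0$, and to satisfy condition $(\Psi)$: for nonvanishing $e$, the function $\im(ep_j)$ does not change sign from $-$ to $+$ along the oriented null bicharacteristics of $\re(ep_j)$. We call $P$ locally solvable at a point if $Pu=f$ has a distribution solution near that point for all $f$ in a subspace of $C^\infty$ of finite codimension.

Nirenberg and Treves \cite{NT} conjectured that $(\Psi)$ characterizes local solvability of scalar operators of principal type. Necessity is due to Moyer and H\"ormander (see \cite[\S26.4]{Ho}). Sufficiency was proved by Beals and Fefferman \cite{BF} for differential operators and by Dencker \cite{De06} in general, and Lerner \cite{Le06} brought the loss of derivatives down to $3/2$.

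In \cite{De11} Dencker extended the characterization to systems of principal type with constant characteristics, that is, with eigenvalues of constant multiplicity near zero. He also gave unsolvable systems outside this class. In those examples either the system is not of principal type or its principal symbol cannot be smoothly diagonalized. The introduction of \cite{De11} leaves open whether $(\Psi)$ is sufficient when the principal symbol is smoothly diagonalizable. If the scalar estimates lost just one derivative, with a small constant, then $R$ could be absorbed and the answer would be yes. Lerner \cite{Le94} showed that they can lose more. His operators are nevertheless solvable whatever their lower order terms, by \cite{De06}.

We show that the answer to Dencker's question is no.

One step of our method resembles a device of Barrett, Ehsani and Peloso \cite{BEP} from another subject. The irregularity of the Bergman projection of a worm domain is carried by the poles of a transformed kernel. They cancel these poles by adding a sum of terms with the opposite principal parts. The sum is orthogonal to the Bergman space, so the corrected operator is still a projection.

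In our setting, quasimodes of $P^*$ come from decaying holomorphic solutions of a transmission problem
\begin{equation*}
v_-=\diag\bigl(e^{i\Phi_1},e^{i\Phi_2}\bigr)\,v_+\qquad\text{on }\mathbb R,
\end{equation*}
and $(\Psi)$ requires the $\Phi_j$ to be nondecreasing. There are then no such solutions, but there are approximate ones with poles. We subtract the principal parts. The correction made in one component is not small compared with that component, but a non-integer power makes it small compared with the other one. It can therefore be produced by a coupling of order zero, which the principal symbol does not see.

The scalar model behind the transmission problem is Lerner's \cite{Le94,Le02}. Letting two modes dominate in turn is familiar from counterexamples to unique continuation, such as that of Pli\'s \cite{Pl}.

To state the result, write the points of $\mathbb R^n$ as $(t,\varrho\cos\theta,\varrho\sin\theta,y)$ with $y\in\mathbb R^{n-3}$, and let $D=-i\partial$.

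\begin{main}
Let $n\ge3$. There are real functions $c,\omega_1,\omega_2\in C_0^\infty(\mathbb R^n)$ and a scalar classical operator $B$ of order one, with real principal symbol and compactly supported kernel, such that
\begin{equation*}
P_j=D_t+\omega_jD_\theta+iB,\qquad j=1,2,
\end{equation*}
are of principal type and satisfy $(\Psi)$, while
\begin{equation*}
P=\begin{pmatrix}P_1&c\\ c&P_2\end{pmatrix}
\end{equation*}
is not locally solvable at the origin. More precisely, $C_0^\infty(\mathbb R^n,\mathbb C^2)$ has an infinite dimensional subspace such that, for each nonzero $f$ in it, no distribution satisfies $Pu=f$ in any neighborhood of the origin.
\end{main}

If $\tau$ is dual to $t$, the $\tau$ derivative of the principal symbol of $P$ is a nonzero multiple of the identity. Hence $P$ is a system of principal type in the sense of \cite{De11}. Section \ref{variants} gives two further examples: a $3\times3$ system whose eigenvalues all have real part $\tau$, and a scalar equation containing $\overline u$.

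\section{A transmission problem}
\label{transmission}

We first explain where the problem comes from; this paragraph is not used in the proofs. Consider the scalar equation
\begin{equation*}
\partial_tY=a(t)D_xY+iG(t,x)Y,
\end{equation*}
where $a\ge0$ vanishes on an interval $I$, and $G$ is real and supported in $I\times\mathbb R$. Let $s'=a$ with $s=0$ on $I$. Holomorphic functions of $x-is(t)$ solve the equation outside $I$, and crossing $I$ multiplies a solution by $e^{i\Phi}$, where $\Phi=\int G\,dt$. So we look for decaying functions $v_\pm$, holomorphic in the half-planes $\pm\im z>0$, with $v_-=e^{i\Phi}v_+$ on $\mathbb R$. Condition $(\Psi)$ will correspond to $\Phi'\ge0$. In that case, as observed in \cite{Le02},
\begin{equation*}
0\le(D_xv_+,v_+)\le(D_xv_-,v_-)\le0,
\end{equation*}
and $v_\pm=0$. We therefore allow poles, and a small error in the jump. We always take $v_-(z)=\overline{v_+(\overline z)}$.

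Fix integers $K\ge N\ge1$ and a number $0<\kappa<1$, and put $\gamma=N/K$. For $\im z\ge0$ let
\begin{equation*}
\zeta_1=\Bigl(\frac{z-i}{z+i}\Bigr)^K,\qquad \zeta_2=-\zeta_1,
\qquad b(\zeta)=\frac{\zeta-\kappa}{1-\kappa\zeta}.
\end{equation*}
On the real axis $\zeta_1=e^{i\psi}$, where $\psi(x)=2K\arg(x-i)$ increases from $-2\pi K$ to $0$. Using principal branches, define
\begin{align*}
\vartheta_j(x)&=\psi-2\arg(1-\kappa\zeta_j),\qquad
\Phi_j=(2-\gamma)\vartheta_j,\\
m_j(z)&=(z+i)^{-N}\,\frac{(1+\kappa\zeta_j)^{-\gamma}}{b(\zeta_j)}.
\end{align*}
We denote by $C_b^\infty$ the smooth functions on $\mathbb R$ which are bounded together with all their derivatives.

\begin{lemma}
\label{mero}
The functions $\Phi_j$ are increasing and belong to $C_b^\infty$. On the real axis,
\begin{equation}
\label{msize}
|m_j|=|x+i|^{-N}|1+\kappa\zeta_j|^{-\gamma},\qquad
\bigl|\overline{m_j}-e^{i\Phi_j}m_j\bigr|\le2\pi\gamma\,|m_j|.
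\end{equation}
\end{lemma}

\begin{proof}
We have $\psi\in C_b^\infty$ and $d\vartheta_j/d\psi=(1-\kappa^2)|1-\kappa\zeta_j|^{-2}$, which gives the first assertion. On the real axis $b(\zeta_j)^2=e^{2i\vartheta_j}$, and the formula for $|m_j|$ follows. Since $(x-i)^{-N}=e^{-i\gamma\psi}(x+i)^{-N}$,
\begin{align*}
\overline{m_j}/m_j
&=\exp i\bigl(-\gamma\psi+2\gamma\arg(1+\kappa\zeta_j)+2\vartheta_j\bigr)\\
&=e^{i\Phi_j}\exp 2i\gamma\bigl(\arg(1+\kappa\zeta_j)-\arg(1-\kappa\zeta_j)\bigr).
\end{align*}
The last two arguments are less than $\pi/2$ in absolute value.
\end{proof}

\section{Removing the poles}
\label{poles}

The function $m_j$ has $K$ simple poles in the upper half-plane, at the points where $\zeta_j=\kappa$. It has the same principal parts there as
\begin{equation*}
h_j(z)=(z+i)^{-N}\,\frac{(1+\kappa^2)^{-\gamma}(1-\kappa^2)}{\zeta_j-\kappa}.
\end{equation*}
The factor $(z+i)^{-N}$ keeps the correction rapidly decreasing, as the Gaussian factors do in \cite{BEP}. Set $v_j=m_j-h_j$. Then
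\begin{equation}
\label{vform}
v_j=(z+i)^{-N}g(\zeta_j),\qquad
g(\zeta)=\frac{(1+\kappa\zeta)^{-\gamma}(1-\kappa\zeta)-(1+\kappa^2)^{-\gamma}(1-\kappa^2)}{\zeta-\kappa},
\end{equation}
and $g$ is holomorphic for $|\zeta|<1/\kappa$.

The main point of the paper is that each correction is controlled by the opposite component.

\begin{prop}
\label{cross}
Let $\delta=2(1-\kappa)^\gamma$. On the real axis,
\begin{equation*}
|h_1|\le\delta|m_2|,\qquad |h_2|\le\delta|m_1|.
\end{equation*}
\end{prop}

\begin{proof}
If $|\zeta|=1$, then $|\zeta-\kappa|=|1-\kappa\zeta|\ge1-\kappa$. Using \eqref{msize}, $\zeta_2=-\zeta_1$ and $\gamma\le1$, we get
\begin{equation*}
\frac{|h_1|}{|m_2|}\le(1-\kappa^2)\,|1-\kappa\zeta_1|^{\gamma-1}\le2(1-\kappa)^\gamma.
\end{equation*}
The second inequality is symmetric to the first.
\end{proof}

From now on $v=(v_1,v_2)$, and similarly for $m$ and $h$. We write $\Phi=\diag(\Phi_1,\Phi_2)$ and use Euclidean norms on $\mathbb C^2$. The next theorem contains everything that will be needed about these functions.

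\begin{thrm}
\label{jump}
Given $N\ge1$ and $\varepsilon>0$, the parameters $K$ and $\kappa$ can be chosen so that the following hold.
\begin{enumerate}
\item[$(i)$] The function $v$ is holomorphic near the closed upper half-plane, has no real zeros, and satisfies $|v^{(l)}(z)|\le C_l(1+|z|)^{-N}$ for $\im z\ge0$ and all $l\ge 0$.
\item[$(ii)$] There is a map $M:\mathbb R\to SU(2)$, with entries in $C_b^\infty$, such that $\|M-I\|\le\varepsilon$ and
\begin{equation*}
\overline v=e^{i\Phi}Mv\qquad\text{on }\mathbb R.
\end{equation*}
\end{enumerate}
\end{thrm}

\begin{proof}
Choose first $K$ large and then $\kappa$ close to $1$, so that $\delta\le1/2$ and $4\pi\gamma+4\delta\le\varepsilon$. By Proposition \ref{cross} we have $|h|\le\delta|m|$ on $\mathbb R$, and hence $|v|\ge|m|/2>0$ there. The rest of $(i)$ follows from \eqref{vform}, because all derivatives of $\zeta_j$ are bounded for $\im z\ge0$. By Lemma \ref{mero},
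\begin{equation*}
|\overline v-e^{i\Phi}v|\le2\pi\gamma|m|+2|h|\le\varepsilon|v|.
\end{equation*}
Thus the unit vectors $w=v/|v|$ and $w'=e^{-i\Phi}\overline v/|v|$ satisfy $|w'-w|\le\varepsilon$. Their entries are in $C_b^\infty$ by \eqref{vform}, since $|(g(\zeta),g(-\zeta))|$ is bounded below on the unit circle. For $w\in\mathbb C^2$ put
\begin{equation*}
[w]=\begin{pmatrix}w_1&-\overline{w_2}\\ w_2&\overline{w_1}\end{pmatrix}.
\end{equation*}
This map is real linear, it sends unit vectors into $SU(2)$, and $\|[w]\|=|w|$. So $M=[w'][w]^{-1}$ satisfies $Mw=w'$ and $\|M-I\|=|w'-w|$.
\end{proof}

\section{Realizing the jump}
\label{realize}

The matrix $M$ is close to the identity, but its derivatives are large, so it cannot be used directly as a term of order zero. We build it from a fixed weak coupling and diagonal phases. The phases will later be placed in the principal symbol, where large derivatives can be afforded.

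Let
\begin{equation*}
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation*}
Fix $0<\beta<\pi/2$ and put $S=e^{-i\beta\sigma_1}$.

\begin{lemma}
\label{word}
There is $\varepsilon>0$, depending only on $\beta$, with the following property. Suppose that $M:\mathbb R\to SU(2)$ and the real diagonal matrix $\Phi$ have entries in $C_b^\infty$, and that $\|M-I\|\le\varepsilon$. Then there are real diagonal matrices $G_0,\dots,G_6$ with entries in $C_b^\infty$ such that
\begin{equation*}
e^{i\Phi}M=e^{iG_6}\,S\,e^{iG_5}\,S\cdots S\,e^{iG_0},\qquad \sum_{l=0}^6G_l=\Phi.
\end{equation*}
\end{lemma}

\begin{proof}
Let $T(\alpha)=e^{i\alpha\sigma_3}Se^{-i\alpha\sigma_3}$. Since $\sigma_3\sigma_1\sigma_3=-\sigma_1$, we have $T(\alpha+\pi/2)=T(\alpha)^{-1}$. With $\mu_l=(l-1)\pi/4$, the map
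\begin{equation*}
\mathbb R^3\ni(s_1,s_2,s_3)\longmapsto\prod_{l=1}^3T(\mu_l+\pi/2)\,T(\mu_l+s_l)\in SU(2)
\end{equation*}
therefore sends $0$ to $I$. Its derivative in $s_l$ at $0$ is
\begin{equation*}
iT(\mu_l)^{-1}\sigma_3T(\mu_l)-i\sigma_3
=i(\cos2\beta-1)\sigma_3+i\sin2\beta\,\bigl(\cos2\mu_l\,\sigma_2+\sin2\mu_l\,\sigma_1\bigr).
\end{equation*}
For $l=1,2,3$ the last bracket equals $\sigma_2$, $\sigma_1$, $-\sigma_2$, so the three derivatives are linearly independent. By the inverse function theorem the map has a smooth inverse near $I$. For small $\varepsilon$ we can thus write $M=T(\alpha_6)\cdots T(\alpha_1)$ with real $\alpha_l\in C_b^\infty$. Take $G_0=-\alpha_1\sigma_3$, $G_l=(\alpha_l-\alpha_{l+1})\sigma_3$ for $1\le l\le5$, and $G_6=\Phi+\alpha_6\sigma_3$.
\end{proof}

Now fix $r>0$. By a \emph{pulse} we mean a nonnegative function in $C_0^\infty((-r/4,r/4))$ with integral one. Choose pulses $e_0,\dots,e_{12}$ whose supports lie in disjoint intervals, ordered from left to right. Choose also a smooth function $a_0\ge0$ which is positive exactly when $r/4<|t|<3r/4$. Put
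\begin{equation*}
c_0=e_1+e_3+\dots+e_{11},\qquad s(t)=\beta\int_0^ta_0(t')\,dt'.
\end{equation*}
Given $N$, take $\varepsilon$ from Lemma \ref{word}, then $v,\Phi,M$ from Theorem \ref{jump}, and then the $G_l$ from Lemma \ref{word}. Define
\begin{equation}
\label{Gdef}
G(t,x)=\sum_{l=0}^6e_{2l}(t)G_l(x),\qquad\text{so that}\quad\int G(t,x)\,dt=\Phi(x).
\end{equation}

\begin{prop}
\label{model}
For every $\lambda\ge1$ the system
\begin{equation}
\label{modeleq}
\partial_tY=\beta a_0(t)D_xY+iG(t,\lambda x)Y-i\beta c_0(t)\sigma_1Y
\end{equation}
has a smooth solution on $\mathbb R^2$ such that
\begin{equation}
\label{Yest}
|\partial^\alpha Y(t,x)|\le C_\alpha\lambda^{|\alpha|}\bigl(1+\lambda|x|+\lambda|s(t)|\bigr)^{-N}
\end{equation}
for all $\alpha$, and $Y(t,x)=v(\lambda x)$ for $t$ in an interval $[-r/4,t_0]$. The constants $C_\alpha$ and $t_0>-r/4$ are independent of $\lambda$.
\end{prop}

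\begin{proof}
Let $U(t,x)$ solve $\partial_tU=i(G(t,x)-\beta c_0\sigma_1)U$, with $U=I$ for $t\le-r/4$. All derivatives of $U$ are bounded. The pulses act one after another, so Lemma \ref{word} gives $U(r/4,x)=e^{i\Phi(x)}M(x)$. With $v^*(z)=\overline{v(\overline z)}$, set
\begin{equation*}
Y(t,x)=\begin{cases}
v\bigl(\lambda(x-is(t))\bigr),&t\le-r/4,\\
U(t,\lambda x)\,v(\lambda x),&|t|\le r/4,\\
v^*\bigl(\lambda(x-is(t))\bigr),&t\ge r/4.
\end{cases}
\end{equation*}
The argument of $v$ in the first line lies in the closed upper half-plane, and that of $v^*$ in the last line lies in the closed lower half-plane. Each expression solves \eqref{modeleq} on its interval. We have $s=0$ for $|t|\le r/4$, and the pulses vanish near $\pm r/4$. By Theorem \ref{jump}$(ii)$, the first and last formulas therefore remain valid in neighborhoods of $t=-r/4$ and $t=r/4$, respectively. Hence $Y$ is smooth, and \eqref{Yest} follows from Theorem \ref{jump}$(i)$.
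\end{proof}

\section{Construction of the operator $P$}
\label{operator}

We place copies of \eqref{modeleq} in solid tori shrinking to the origin. For $k\ge1$ let $r=2^{-k}$ and $x=(x_1,\dots,x_{n-2})=(\varrho-4r,y)$, and put
\begin{equation*}
\Omega_k=\{|t|<r,\ |x_1|<r,\dots,|x_{n-2}|<r,\ \theta\in\mathbb R/2\pi\mathbb Z\}.
\end{equation*}
The ranges of $\varrho$ in different $\Omega_k$ are disjoint. The variables dual to $(t,x,\theta)$ are $(\tau,\xi,\eta)$. Adjoints and $C^k$ norms refer to the Cartesian structure of $\mathbb R^n$.

\begin{lemma}
\label{criterion}
Let $Q$ be a properly supported system. Suppose that $\phi_k$ and $Q\phi_k$ are smooth with compact support in $\Omega_k$, and that
\begin{equation}
\label{quasi}
\|\phi_k\|_{C^k}\le2^{-k},\qquad \|Q\phi_k\|_{C^k}<k^{-1}\|\phi_k\|_{L^2}^2 .
\end{equation}
Let $(d_k)$ be a periodic sequence, not identically zero. Then $f=\sum d_k\phi_k$ belongs to $C_0^\infty$, and $Q^*u=f$ has no distribution solution in any neighborhood of the origin.
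\end{lemma}

\begin{proof}
The series converges in $C^\infty$. A solution $u$ would have finite order near the origin. For large $k$ we would get
\begin{equation*}
|d_k|\,\|\phi_k\|_{L^2}^2=|(f,\phi_k)|=|(u,Q\phi_k)|\le C\|Q\phi_k\|_{C^k}<Ck^{-1}\|\phi_k\|^2_{L^2}.
\end{equation*}
Then $d_k\to0$, which is a contradiction.
\end{proof}

Choose even functions $\nu_1,\nu_2,\nu_3\in C_0^\infty((-1,1))$ with values in $[0,1]$, such that $\nu_1=1$ on $[-3/4,3/4]$ and $\nu_{l+1}=1$ near $\supp\nu_l$. On $\Omega_k$ put
\begin{equation*}
\chi_l=\nu_l(t/r)\,\nu_l(x_1/r)\cdots\nu_l(x_{n-2}/r).
\end{equation*}
Let
\begin{equation*}
\Pi(\tau,\xi,\eta)=\nu_1\bigl(|(\tau,\xi)|/\eta\bigr)\quad\text{for }\eta>0,
\qquad \Pi=0\quad\text{for }\eta\le0.
\end{equation*}
This symbol is homogeneous of degree zero and smooth away from the origin. The corresponding Fourier multiplier on $\mathbb R^{n-1}\times(\mathbb R/2\pi\mathbb Z)$, also denoted by $\Pi$, is a classical operator of order zero.

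With $a_0$ and $c_0$ as in Section \ref{realize} for $r=2^{-k}$, define
\begin{equation*}
A_k=a_0\chi_2\,D_{x_1}\Pi\,\chi_3,\qquad c_k=c_0\chi_3.
\end{equation*}
The kernel of $A_k$ has compact support in $\Omega_k\times\Omega_k$. The classical operators of order one with kernel supported in a fixed compact set form a Fr\'echet space. We can therefore choose $\beta_k\in(0,\pi/2)$ so small that
\begin{equation*}
A=\sum_k\beta_kA_k,\qquad c=\sum_k\beta_kc_k
\end{equation*}
converge in that space and in $C^\infty$, respectively.

Next let $G$ be given by \eqref{Gdef} for $r=2^{-k}$, $\beta=\beta_k$ and $N=(k+2)(2k+2)$. For a large integer $\lambda=\lambda_k$, still to be chosen, put
\begin{equation*}
\Lambda=\lambda^{k+2},\qquad \omega^{(k)}=-\Lambda^{-1}\chi_3\,G(t,\lambda x_1).
\end{equation*}
In what follows constants may depend on $k$, but not on $\lambda$. We have $\|\omega^{(k)}\|_{C^k}\le C\lambda^{-2}$, and we require $\lambda_k$ to be so large that this is at most $2^{-k}$. Then
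\begin{equation*}
\omega=\diag(\omega_1,\omega_2)=\sum_k\omega^{(k)}
\end{equation*}
is smooth, real, compactly supported and independent of $\theta$. Finally, set
\begin{equation*}
Q=D_t+\omega D_\theta+iA+c\,\sigma_1,\qquad P=Q^*.
\end{equation*}
Thus $P$ has the form stated in the Main Theorem, with $B=-A^*$.

We use the following standard fact \cite[Lemma 26.4.10 and Theorem 26.4.12]{Ho}. If the Hamilton field of $\re p$ vanishes nowhere, then $p$ satisfies $(\Psi)$ as soon as $\im p$ does not change sign from $-$ to $+$ along the null bicharacteristics of $\re p$.

\begin{prop}
\label{psi}
The operators $P_1$ and $P_2$ are of principal type and satisfy $(\Psi)$.
\end{prop}

\begin{proof}
The principal symbol of $P_j$ is $p_j=\tau+\omega_j\eta-iq$. Here
\begin{equation*}
q=\beta_k\,a_0\,\chi_2\,\xi_1\,\Pi\qquad\text{over }\Omega_k,
\end{equation*}
and $q=0$ elsewhere. Since $\partial_\tau\re p_j=1$, it only remains to show that $q$ does not change sign from $+$ to $-$ along a bicharacteristic of $\tau+\omega_j\eta$.

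Such a curve is parametrized by $t$, and $\varrho$, $y$, $\eta$ are constant on it. It therefore passes over at most one $\Omega_k$. If $q$ is not identically zero on the curve, then $\eta>0$ and $x_l/r\in\supp\nu_2$ for all $l$. Consequently $\chi_3=1$ near the part of the curve where $|t|\le r/4$.

We have $d\xi_1/dt=-\eta\,\partial_{x_1}\omega_j$. So $\xi_1$ is constant for $t\le-r/4$ and for $t\ge r/4$, and by \eqref{Gdef}
\begin{equation}
\label{shift}
\xi_1(r/4)-\xi_1(-r/4)=\eta\,\lambda\Lambda^{-1}\Phi_j'(\lambda x_1)\ge0.
\end{equation}
The function $q$ vanishes for $|t|\le r/4$ and is a nonnegative multiple of $\xi_1$ for all other $t$. This proves the assertion.
\end{proof}

\begin{prop}
\label{modes}
If $\lambda_k$ is large enough, there is a function $\phi_k$ satisfying the hypotheses of Lemma \ref{criterion}.
\end{prop}

\begin{proof}
Take $Y$ from Proposition \ref{model} and put
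\begin{equation*}
Z=\chi_1\,Y(t,x_1),\qquad \phi=e^{i\Lambda\theta}Z.
\end{equation*}
Proposition \ref{model} gives
\begin{equation}
\label{phisize}
\|\phi\|_{C^k}\le C\Lambda^k,\qquad \|\phi\|_{L^2}^2\ge C^{-1}\lambda^{-1}.
\end{equation}
The terms of $Q$ attached to the other tori annihilate $\phi$, and $Q\phi$ has compact support in $\Omega_k$. Since $\chi_2=\chi_3=1$ near $\supp\chi_1$, equation \eqref{modeleq} yields
\begin{equation}
\label{Qphi}
iQ\phi=e^{i\Lambda\theta}\bigl(\partial_t\chi_1-\beta_ka_0D_{x_1}\chi_1\bigr)Y
+\beta_ka_0\chi_2\,D_{x_1}(1-\Pi)\phi .
\end{equation}

On the support of the first term, either $|t|\ge3r/4$ or $|x_1|\ge3r/4$. In both cases $|x_1|+|s(t)|$ is bounded below independently of $\lambda$. By \eqref{Yest}, the $C^k$ norm of this term is at most $C\Lambda^k\lambda^{-N}$.

For the second term, observe that
\begin{equation*}
(1-\Pi)\phi=e^{i\Lambda\theta}\bigl(1-\nu_1(|D_{t,x}|/\Lambda)\bigr)Z.
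\end{equation*}
The multiplier on the right vanishes for $|(\tau,\xi)|\le3\Lambda/4$. Hence, for all $l$ and $p$,
\begin{equation}
\label{tail}
\bigl\|\bigl(1-\nu_1(|D_{t,x}|/\Lambda)\bigr)Z\bigr\|_{H^l}
\le C\Lambda^{-p}\|Z\|_{H^{l+p}}\le C\lambda^{l}(\lambda/\Lambda)^p .
\end{equation}
By Sobolev's inequality, the $C^k$ norm of the second term in \eqref{Qphi} decays faster than any power of $\lambda$. As $\lambda^{-N}=\Lambda^{-2k-2}$, we conclude that
\begin{equation}
\label{Qsize}
\|Q\phi\|_{C^k}\le C\Lambda^{-k-2}.
\end{equation}

Now let $\phi_k=\Lambda^{-k-1}\phi$. By \eqref{phisize} and \eqref{Qsize},
\begin{equation*}
\|\phi_k\|_{C^k}\le C\Lambda^{-1},\qquad
\|Q\phi_k\|_{C^k}\le C\lambda\Lambda^{-1}\|\phi_k\|_{L^2}^2 ,
\end{equation*}
so \eqref{quasi} holds for large $\lambda$.
\end{proof}

The periodic sequences form an infinite dimensional vector space. The Main Theorem now follows from Lemma \ref{criterion} and Propositions \ref{psi} and \ref{modes}.

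\section{Two variants}
\label{variants}

We keep the notation of Section \ref{operator}. The series of operators below contain terms in which a fixed operator is multiplied on the left by a function whose $C^k$ norm tends to zero as $\lambda_k\to\infty$. This makes small any given finite set of symbol seminorms involving at most $k$ derivatives in the base variables. All the series therefore converge if the $\beta_k$ are chosen small enough and then the $\lambda_k$ large enough.

The symbols $p_1$ and $p_2$ above have different real parts. With one more component this can be avoided.

\begin{thrm}
\label{samereal}
Let $n\ge3$. There are scalar classical operators $B_1,B_2,B_3$ of order one, with real principal symbols and compactly supported kernels, and a $3\times3$ matrix $R$ with entries in $C_0^\infty(\mathbb R^n)$, such that each $D_t+iB_j$ satisfies $(\Psi)$, while
\begin{equation*}
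D_t+i\diag(B_1,B_2,B_3)+R
\end{equation*}
is not locally solvable at the origin.
\end{thrm}

\begin{proof}
We replace \eqref{modeleq} by
\begin{equation}
\label{model3}
\partial_tY=\diag\bigl(\beta a_0(D_x+W_1),\ \beta a_0(D_x+W_2),\ -H\bigr)Y+\beta R_0(t)Y .
\end{equation}
Here $W_j=0$ for $t<0$ and $W_j=\lambda\Phi_j'(\lambda x)$ for $t>0$, so that $a_0W_j$ is smooth. The function $H\ge0$ and the matrix $R_0$ will be supported in $|t|<r/4$. Equation \eqref{model3} is solved by
\begin{align*}
Y&=\bigl(v(\lambda(x-is(t))),\,0\bigr)&&\text{for }t\le-r/4,\\
Y&=\bigl(e^{-i\Phi(\lambda x)}v^*(\lambda(x-is(t))),\,0\bigr)&&\text{for }t\ge r/4.
\end{align*}
By Theorem \ref{jump}, the middle interval has to take $(v,0)$ to $(Mv,0)$, both evaluated at $\lambda x$.

Let $\{j,l\}=\{1,2\}$ and $\iota\in\{1,i,-1,-i\}$, and let $\mu\in C_b^\infty$ take values in $[1/4,3/4]$. Start from $Y_3=0$. On four successive intervals, each carrying a pulse $e$, impose in turn
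\begin{align*}
\partial_tY_3&=\beta e\,Y_l,&
\partial_tY_3&=e\log\mu(\lambda x)\,Y_3,\\
\partial_tY_j&=\iota\beta e\,Y_3,&
\partial_tY_3&=-Ne\log\lambda\;Y_3,
\end{align*}
reading row by row, the other components being constant in $t$. The two equations on the left define $R_0$, and those on the right define $H$. The effect is to add $\iota\beta^2\mu Y_l$ to $Y_j$ and to leave $Y_3=\lambda^{-N}\beta\mu Y_l$. On a fifth interval we cut $Y_3$ off to zero. This causes an error in \eqref{model3} whose derivatives of order $p$ are $O(\lambda^{p-N})$.

Let $z\in C_b^\infty$ with $|z|\le\beta^2/2$. Running this cycle for the four values of $\iota$, with $\mu=\frac12+\frac12\beta^{-2}\re(\overline\iota z)$, adds $zY_l$ to $Y_j$. We can thus realize the matrices
\begin{equation*}
E_+(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
E_-(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix}.
\end{equation*}
Put $z_0=\beta^2/4$ and $(n_{jl})=ME_-(z_0)$. Since $\det M=1$,
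\begin{equation*}
M=E_+\Bigl(\frac{n_{11}-1}{n_{21}}\Bigr)\,E_-(n_{21})\,
E_+\Bigl(\frac{n_{22}-1}{n_{21}}\Bigr)\,E_-(-z_0).
\end{equation*}
If $\varepsilon$ in Theorem \ref{jump} is small enough in terms of $\beta$, all four arguments lie in $C_b^\infty$ and have modulus at most $\beta^2/2$. So sixteen cycles produce $M$. The matrix $R_0$ depends only on $r$, and $\beta$ may therefore be chosen before $N$, $M$ and $\lambda$. The resulting function $Y$ has the properties listed in Proposition \ref{model}, except that it solves \eqref{model3} only up to the errors just described.

Now put $x=x_1$ in \eqref{model3}, and define
\begin{align*}
F_j&=\sum_k\beta_ka_0\chi_2\bigl(D_{x_1}+\Lambda^{-1}W_jD_\theta\bigr)\Pi\chi_3,\qquad j=1,2,\\
F_3&=-\sum_k\Lambda^{-1}H\chi_2\,D_\theta\Pi\chi_3,\\
Q&=D_t+i\diag(F_1,F_2,F_3)+i\sum_k\beta_k\chi_3R_0 .
\end{align*}
The $C^k$ norms of $\Lambda^{-1}a_0W_j\chi_2$ and $\Lambda^{-1}H\chi_2$ tend to zero as $\lambda\to\infty$, as required for convergence.

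Along a bicharacteristic of $\tau$ only $t$ varies. For $j=1,2$ the principal symbol of $F_j$ vanishes unless $\eta>0$. In that case it is a nonnegative multiple of $\xi_1+\Lambda^{-1}W_j\eta$, which is nondecreasing in $t$. The principal symbol of $F_3$ is nonpositive. Hence each $D_t-iF_j^*$ satisfies $(\Psi)$.

The proof of Proposition \ref{modes} applies to $\phi=e^{i\Lambda\theta}\chi_1Y$, because the additional errors have $C^k$ norm at most $C\Lambda^k\lambda^{-N}$. By Lemma \ref{criterion}, $Q^*$ is not locally solvable.
\end{proof}

The two components in the Main Theorem can also be stored in the positive and negative frequencies of a single function.

\begin{thrm}
\label{reallinear}
Let $n\ge3$. There are properly supported scalar classical operators $P_0$ of order one and $L$ of order zero, with $P_0$ of principal type and satisfying $(\Psi)$, and a function $f\in C_0^\infty(\mathbb R^n)$, such that
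\begin{equation*}
P_0u+L\overline u=f
\end{equation*}
has no distribution solution in any neighborhood of the origin.
\end{thrm}

\begin{proof}
Let $\Pi_\pm$ have symbol $\Pi(\tau,\xi,\pm\eta)$, and define $\widetilde\Pi_\pm$ in the same way with $\nu_2$ in place of $\nu_1$. With $\omega^{(k)}=\diag(\omega_1^{(k)},\omega_2^{(k)})$ as in Section \ref{operator}, put
\begin{align*}
Q_0&=D_t+\sum_k\Bigl(\omega_1^{(k)}D_\theta\widetilde\Pi_++\omega_2^{(k)}D_\theta\widetilde\Pi_-
+i\beta_ka_0\chi_2D_{x_1}(\Pi_+-\Pi_-)\Bigr)\chi_3,\\
L_0&=\sum_k\beta_kc_k(\Pi_+-\Pi_-)\chi_3 .
\end{align*}
Let $P_0=Q_0^*$, and let $L$ be the transpose of $L_0$. Then
\begin{equation}
\label{realadj}
\re(P_0u+L\overline u,\phi)=\re(u,Q_0\phi+L_0\overline\phi).
\end{equation}

For large $\lambda_k$, the real part of the principal symbol of $Q_0$ has $\tau$ derivative at least $1/2$. Consider a null bicharacteristic of this real part through a point over $\Omega_k$ where the imaginary part is nonzero. The covector there lies in $\supp\Pi_+$ or in $\supp\Pi_-$; let $j=1$ in the first case and $j=2$ in the second.

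Along the bicharacteristic of $\tau+\omega_j\eta$ through the same point, $(\tau,\xi)/|\eta|$ changes by at most $C\|\omega^{(k)}\|_{C^1}$. For large $\lambda_k$ this curve stays in the interior of the set where $\widetilde\Pi_\pm=1$, so the two bicharacteristics coincide. On this curve the imaginary part vanishes for $|t|\le r/4$. Elsewhere it is a nonnegative multiple of $\xi_1/\eta$, which by the computation in \eqref{shift} increases across that interval. Hence $P_0$ satisfies $(\Psi)$.

Take $Z=(Z_1,Z_2)$ from the proof of Proposition \ref{modes}, and write $Q(e^{i\Lambda\theta}Z)=e^{i\Lambda\theta}(g_1,g_2)$, with $Q$ as in Section \ref{operator}. The scalar function $\phi=e^{i\Lambda\theta}Z_1+e^{-i\Lambda\theta}\overline{Z_2}$ satisfies \eqref{phisize}. Comparing the coefficients of $e^{\pm i\Lambda\theta}$ and using \eqref{tail}, we find
\begin{equation*}
Q_0\phi+L_0\overline\phi=e^{i\Lambda\theta}g_1-e^{-i\Lambda\theta}\overline{g_2},
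\end{equation*}
up to a term whose $C^k$ norm decays faster than any power of $\lambda$. So $Q_0\phi+L_0\overline\phi$ obeys the bound \eqref{Qsize}. With $\phi_k=\Lambda^{-k-1}\phi$ and $f=\sum\phi_k$, the proof of Lemma \ref{criterion} applies, using \eqref{realadj}.
\end{proof}

\section{Remarks}

The operators $P_1$ and $P_2$ of the Main Theorem are locally solvable by \cite{De06}, and hence so is $\diag(P_1,P_2)$. This system has the same principal symbol as $P$. No condition on the principal symbol alone can therefore characterize local solvability, even among diagonal systems of principal type. The coupling $c$ vanishes to infinite order at the origin and can be taken arbitrarily small in $C^\infty$. Adding diagonal entries $D_t$ gives examples of every size $\ell\ge2$.

There is no conflict with the positive result of \cite{De11}, since $p_1-p_2=(\omega_1-\omega_2)\eta$ and the characteristics of $P$ are not constant. The need for two different eigenvalues can be seen in Section \ref{poles}. At the real points where $\zeta_1=1$, the correction $h_1$ is comparable to $m_1$. It is small only in comparison with $m_2$, whose peaks lie at those points and whose poles lie elsewhere.

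Our symbols are flat at the origin, and the construction says nothing about real analytic ones. We also do not know whether Theorem \ref{samereal} has an analogue for $2\times2$ systems, or whether $L$ in Theorem \ref{reallinear} can be taken to be multiplication by a function.

\end{document}
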